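\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22truemm]{geometry}
\usepackage{tikz-cd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qE}{\mathbf{Ext}}
\newcommand{\qK}{\mathbf{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Commuting extensions and strong K-theoretic duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

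\begin{abstract}
Strong K-theoretic duality matches the extension groups attached to one unital extension by the compacts with the K-groups of another. Pennig and Sogabe proved that a dual extension exists whenever the quotient is a separable nuclear UCT algebra with finitely generated K-groups. We give a short proof of this theorem. A Spanier--Whitehead duality class is represented by an embedding of $A\otimes B$ into the Calkin algebra, and its restrictions to $A$ and $B$ are dual extensions by Paschke duality and the Five-Lemma. We also recover the description of the duality by mapping cones.
\end{abstract}

\maketitle

\section{Introduction}
K-theory and K-homology each attach a six-term exact sequence to a unital extension $\bK\to E\to A$. The first relates the K-groups of $E$ and $A$, and the second compares the strong and weak extension groups of $A$. In \cite{M}, K.~Matsumoto calls two extensions strongly K-theoretic dual if the second sequence of each is isomorphic to the first sequence of the other, with the class of the extension going to the class of the unit up to a sign. He showed that the Toeplitz extensions of the Cuntz--Krieger algebras of a matrix and its transpose are such a pair.

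U.~Pennig and T.~Sogabe proved that dual extensions exist in general. Their result, which has since been used to construct reciprocal Kirchberg algebras \cite{MS}, is the following.

\begin{thm}[{\cite[Thm.~5.7]{PS}, Thm.~\ref{main} below}]\label{intro}
Let $\bK\to E\to A$ be a unital essential extension, where $A$ is separable, nuclear, UCT and has finitely generated K-groups. Fix $\epsilon\in\{\pm1\}$.
\begin{enumerate}[(1)]
\item Some unital essential extension of a unital UCT Kirchberg algebra is strongly K-theoretic dual to $E$ with respect to $\epsilon$.
\item A unital essential extension $F$ of a separable nuclear UCT algebra is strongly K-theoretic dual to $E$ if and only if the mapping cone sequences of $\bK+\C1\subset E$ and $\bK+\C1\subset F$ are Spanier--Whitehead K-dual.
\end{enumerate}
\end{thm}

The definition of the duality asks for two isomorphisms. In \cite{PS}, the reciprocal algebras of \cite{S} are used to arrange one of them, and most of the work goes into deducing the other. This requires a translation of strong extension groups into mapping cones, with control of all signs, and a theorem on the duals of exact triangles.

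Our construction produces both isomorphisms at once. We choose an odd Spanier--Whitehead K-dual $B$ of $A$ whose unit corresponds to the class of $E$ under $K_0(B)\cong K^1(A)$. The duality class is then represented by an extension of $A\otimes B$ which restricts to $E$ on $A$. Let $F$ be its restriction to $B$. Since $E$ and $F$ commute modulo the compacts, $F$ embeds into the dual algebra $\fD(A)$ and $E$ embeds into $\fD(B)$. By the Five-Lemma these embeddings induce the two isomorphisms (Prop.~\ref{key}). This settles $\epsilon=-1$, and the other sign is obtained by inverting $E$. Thus (1) needs no mapping cones, exact triangles or reciprocal algebras.

The model for this argument is the duality class of Kaminker and Putnam \cite{KP}, which comes from two essentially commuting Toeplitz algebras (Ex.~\ref{ck}). Paschke duality is compared with Spanier--Whitehead K-duality in \cite[Sec.~9]{KS}, and the K-groups of $\fD(A)$ already appear in \cite{M,PS}. What we add is that the two restrictions of any extension representing a duality class are strongly K-theoretic dual, and that one of them can be prescribed.

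Section~2 fixes notation, and Section~3 collects the classical results we use. The theorem is proved in Section~4. For (2) we follow \cite{PS} in comparing $\Ext_s(A)$ with the K-homology of a cone, and a short proof of this comparison is given in the appendix. The appendix also shortens the proof of the theorem on exact triangles \cite[Thm.~1.1]{PS}, although Thm.~\ref{intro} no longer depends on it.

\section{Notation}
Let $H$ be a separable infinite dimensional Hilbert space, $\bK$ the compact operators on $H$, and $\pi\colon \mathcal{B}(H)\to\cQ$ the map onto the Calkin algebra. We fix an isometry $V$ such that $e:=1-VV^*$ has rank one. We identify $K_0(\bK)$ with $\Z$ by $[e]\mapsto1$, and $K_1(\cQ)$ with $\Z$ by the Fredholm index, so that $\Ind\pi(V)=-1$.

Except in Sec.~\ref{tri}, the letters $A,B$ stand for non-zero unital separable nuclear $C^*$-algebras. An \emph{extension of $A$} is a unital injective $*$-homomorphism $\tau\colon A\to\cQ$. We also refer to it by the algebra $E=\pi^{-1}(\tau(A))$, and write $\pi_E\colon E\to A$ for the quotient map.

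Tensor products are minimal. We put $S=C_0(0,1)$, $SX=S\otimes X$ and $K^i(X)=KK^i(X,\C)$, and we use the same symbol for a $*$-homomorphism and its KK-class. The Kasparov product is written $\hat\otimes$, and $I_X$ is the class of $\id_X$. The mapping cone of $f\colon Y\to X$ is
\[C_f=\{(x,y)\in C_0((0,1],X)\oplus Y\mid x(1)=f(y)\},\]
with the inclusion $i(f)\colon SX\to C_f$ and the projection $e(f)\colon C_f\to Y$.

\section{Dual algebras and extension groups}

\subsection{Spanier--Whitehead K-duality}
Separable $C^*$-algebras $X$ and $X'$ are \emph{Spanier--Whitehead K-dual} if there are \emph{duality classes} $\mu_X\in K_0(X\otimes X')$ and $\nu_X\in K^0(X'\otimes X)$ with
\begin{equation}\label{zigzag}
(\mu_X\otimes I_X)\hat\otimes(I_X\otimes\nu_X)=I_X,\qquad (I_{X'}\otimes\mu_X)\hat\otimes(\nu_X\otimes I_{X'})=I_{X'}.
\end{equation}
This relation is symmetric. The slant products with $\nu_X$ are isomorphisms $K_*(X')\to K^*(X)$ and $K_*(X)\to K^*(X')$, inverted by the slant products with $\mu_X$ \cite[Thm.~2.2]{KS}. If $Y,Y'$ is a second dual pair, the dual of $x\in KK(X,Y)$ is
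\begin{equation}\label{dual}
D_{\mu_X,\nu_Y}(x)=(I_{Y'}\otimes\mu_X)\hat\otimes(I_{Y'}\otimes x\otimes I_{X'})\hat\otimes(\nu_Y\otimes I_{X'})\in KK(Y',X').
\end{equation}

We use three standard existence results.
\begin{enumerate}[(a)]
\item A separable nuclear UCT algebra with finitely generated K-groups has a dual with the same properties \cite[Sec.~6]{KS}.
\item An isomorphism between the graded K-groups of two separable UCT algebras is induced by a KK-equivalence \cite[Sec.~23.10]{B}.
\item For countable abelian groups $G_0,G_1$ and $g\in G_0$, there is a unital UCT Kirchberg algebra $B$ with $(K_0(B),[1_B],K_1(B))\cong(G_0,g,G_1)$ \cite[Sec.~4.3]{R}.
\end{enumerate}

\begin{lem}\label{real}
Let $X,Y$ be separable nuclear UCT algebras with $K_*(X)$ finitely generated. Every graded isomorphism $K_*(Y)\to K^*(X)$ is the slant product with a duality class in $K^0(Y\otimes X)$.
\end{lem}
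\begin{proof}
Take a dual $X'$ as in (a). By (b), the composite $K_*(Y)\to K^*(X)\cong K_*(X')$ comes from a KK-equivalence. Transport the duality classes along it.
\end{proof}

\subsection{Extension groups and Paschke duality}
The extensions of $A$ modulo conjugation by unitaries of $\mathcal B(H)$ (resp.\ of $\cQ$) form a group $\Ext_s(A)$ (resp.\ $\Ext_w(A)$) under direct sum. The zero class of $\Ext_s(A)$ consists of the extensions $\tau_A=\pi\circ\rho$ with $\rho$ a unital representation. Every $*$-homomorphism from a separable nuclear algebra $X$ to $M_n(\cQ)$ has a class in $K^1(X)$, naturally in $X$, and this gives
\begin{equation}\label{weak}
\Ext_w(A)\cong K^1(A).
\end{equation}
For these consequences of the theorems of Voiculescu, Choi--Effros and Kasparov, see \cite[Sec.~15, 17.6]{B}. We write $[E]_s$ for the class of $E$ in $\Ext_s(A)$. The homomorphism $\iota_A\colon\Z\to\Ext_s(A)$ sends $\Ind w$ to the class of $\Ad w\circ\tau_A$, for unitaries $w\in\cQ$.

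Put
\[\fP(A)=\tau_A(A)'\cap\cQ,\qquad \fD(A)=\pi^{-1}(\fP(A)).\]
Up to conjugation by a unitary of $\mathcal B(H)$, these algebras do not depend on $\rho$. For a unital algebra $D$, we view projections and unitaries in $M_n(D)$ as $*$-homomorphisms $\phi\colon S^i\to M_n(D)$, where $S^0=\C$ and $S^1=S\cong C_0(\mathbb T\setminus\{1\})$. Their classes $[\phi]$ generate $K_i(D)$.

\begin{thm}[{Paschke duality, \cite{P,V}, \cite[Sec.~5.1]{HR}}]\label{paschke}\leavevmode
\begin{enumerate}[(1)]
\item For $i=0,1$ there is an isomorphism $K_i(\fP(A))\to K^1(S^i\otimes A)=K^{i+1}(A)$ sending $[\phi]$ to the class of $s\otimes a\mapsto\phi(s)(1_n\otimes\tau_A(a))$.
\item There is an isomorphism $K_0(\fD(A))\to\Ext_s(A)$ sending the class of a projection $p\in\fD(A)$ to the compression of $\tau_A$ to $pH$, whenever this compression is injective.
\end{enumerate}
\end{thm}

Under (2), $[1]$ goes to $0$ and $[VV^*]$ goes to the class $\iota_A(1)$ of $\Ad\pi(V^*)\circ\tau_A$. Hence
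\begin{equation}\label{sign}
K_0(\fD(A))\ni[e]\longmapsto-\iota_A(1)\in\Ext_s(A).
\end{equation}
Up to this sign, the six-term sequence of $\bK\to\fD(A)\to\fP(A)$ is the exact sequence
\begin{equation}\label{extseq}
0\to K_1(\fD(A))\to K_1(\fP(A))\xrightarrow{\Ind}\Z\xrightarrow{\iota_A}\Ext_s(A)\to\Ext_w(A)\to0.
\end{equation}

\section{Strong K-theoretic duality from commuting extensions}

\begin{dfn}[{\cite[Def.~6.1]{M}, \cite[Def.~5.1]{PS}}]\label{def}
Extensions $E$ of $A$ and $F$ of $B$ are \emph{strongly K-theoretic dual with respect to $\epsilon\in\{\pm1\}$} if there is an isomorphism from \eqref{extseq} to
\[0\to K_1(F)\to K_1(B)\xrightarrow{\Ind}\Z\to K_0(F)\to K_0(B)\to0\]
which is the identity on $\Z$ and sends $[E]_s$ to $\epsilon[1_F]$, and if the same holds with $(A,E)$ and $(B,F)$ interchanged.
\end{dfn}

\begin{rem}[{cf.\ \cite[Rem.~5.2]{PS}}]
Consider the following groups with marked elements:
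\begin{align*}
\qE(E)&=(\Ext_s(A),\,[E]_s,\,\iota_A(1),\,K_1(\fD(A))),\\
\qK_\epsilon(E)&=(K_0(E),\,\epsilon[1_E],\,[e],\,K_1(E)).
\end{align*}
Then Def.~\ref{def} is equivalent to
\begin{equation}\label{quad}
\qE(E)\cong\qK_\epsilon(F)\quad\text{and}\quad\qE(F)\cong\qK_\epsilon(E).
\end{equation}
Indeed, the first isomorphism identifies the cokernels of the two maps out of $\Z$ and shows that they have the same kernel $N$. Since $N$ is free, the sequences give splittings $K_1(\fP(A))\cong K_1(\fD(A))\oplus N$ and $K_1(B)\cong K_1(F)\oplus N$, which supply the remaining vertical arrow.
\end{rem}

The following proposition is the main step.

\begin{prop}\label{key}
Let $\theta\colon A\otimes B\to\cQ$ be an extension such that the slant products
\[K_*(B)\to K^{*+1}(A),\qquad K_*(A)\to K^{*+1}(B)\]
with $[\theta]\in K^1(A\otimes B)$ are bijective. Then the extensions $E$ and $F$ given by $\tau=\theta(-\otimes1)$ and $\sigma=\theta(1\otimes-)$ are strongly K-theoretic dual with respect to $-1$.
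\end{prop}
\begin{proof}
Let $\tau^-$ be an inverse of $\tau$ in $\Ext_s(A)$. We may use $\tau_A=\tau\oplus\tau^-$ to define $\fD(A)$. Since $\sigma(B)$ commutes with $\tau(A)$, the formulas $j(x)=x\oplus0$ and $\bar\jmath(b)=\sigma(b)\oplus0$ define a morphism of short exact sequences
\[
\begin{tikzcd}
0\ar[r]&\bK\ar[r]\ar[d]&F\ar[r]\ar[d,"j"]&B\ar[r]\ar[d,"\bar\jmath"]&0\\
0\ar[r]&M_2(\bK)\ar[r]&\fD(A)\ar[r]&\fP(A)\ar[r]&0.
\end{tikzcd}
\]
The left arrow induces the identity of $\Z$ in K-theory. For $\phi\colon S^i\to M_n(B)$, the isomorphism of Thm.~\ref{paschke}(1) sends $\bar\jmath_*[\phi]$ to the class of
\[s\otimes a\longmapsto(\sigma(\phi(s))\oplus0)(\tau(a)\oplus\tau^-(a))=\theta(a\otimes\phi(s))\oplus0,\]
where matrix amplifications are understood. This is the pull-back of $[\theta]$ along $\id_A\otimes\phi$, that is, the slant product of $[\phi]$ with $[\theta]$. So $\bar\jmath_*$ is bijective, and by the Five-Lemma so is $j_*\colon K_*(F)\to K_*(\fD(A))$.

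The compression of $\tau_A$ by $j(1_F)=1\oplus0$ is $\tau$. By Thm.~\ref{paschke}(2) and \eqref{sign}, we get
\[j_*[1_F]=[E]_s,\qquad j_*[e]=-\iota_A(1).\]
Thus $-j_*$ is an isomorphism $\qK_{-1}(F)\cong\qE(E)$. The hypothesis is symmetric in $A$ and $B$, so also $\qK_{-1}(E)\cong\qE(F)$.
\end{proof}

The next lemma allows us to change the sign.

\begin{lem}\label{inverse}
If $E,E^-$ are extensions of $A$ with $[E^-]_s=-[E]_s$, then $\qK_{-1}(E^-)\cong\qK_{+1}(E)$.
\end{lem}
\begin{proof}
The sum of the two extensions lifts to a unital representation $\rho$ on $H\oplus H$, so
\[P:=\{x\oplus y\in E\oplus E^-\mid\pi_E(x)=\pi_{E^-}(y)\}\subset\rho(A)+M_2(\bK).\]
The $K_0$-group of the right-hand side is $\rho_*K_0(A)\oplus\Z$. Projecting to $\Z$ gives $r\colon K_0(P)\to\Z$ with $r[1_P]=0$ and $r[e\oplus0]=r[0\oplus e]=1$. The surjections $P\to E$ and $P\to E^-$ have kernels $0\oplus\bK$ and $\bK\oplus0$, and in both six-term sequences $r$ is a left inverse of $\Z\to K_0(P)$. They therefore induce isomorphisms
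\[K_1(E)\cong K_1(P)\cong K_1(E^-),\qquad K_0(E)\cong\ker r\cong K_0(E^-).\]
The elements $[1_P]$ and $[e\oplus0]-[0\oplus e]$ of $\ker r$ show that $[1_E]$ corresponds to $[1_{E^-}]$ and $[e]$ to $-[e]$. Now multiply by $-1$.
\end{proof}

This is all that is needed for the existence of dual extensions. To state the second half of the theorem, let $T=\bK+\C1$ and let $\kappa,\lambda\in K^0(T)$ be the basis dual to $[e],[1]\in K_0(T)$. As $T$ is KK-equivalent to $\C\oplus\C$, a class $x\in KK(T,X)$ is determined by $x_*[e]$ and $x_*[1]$, and a class $y\in KK(X,T)$ by $y^*\kappa$ and $y^*\lambda$. In particular,
\[\mu_\epsilon=\epsilon[e\otimes1]+[1\otimes e],\qquad\nu_\epsilon=\epsilon\,\lambda\otimes\kappa+\kappa\otimes\lambda\]
satisfy \eqref{zigzag} with $X=X'=T$. These are the classes $\mu_{\epsilon,+1}$ and $\nu_{\epsilon,+1}$ of \cite{PS}. For an extension $E$, let $\xi_E\colon T\to E$ be the inclusion, and put $\kappa_E=e(\xi_E)^*\kappa$ and $\lambda_E=e(\xi_E)^*\lambda$. The following is proved in Sec.~\ref{conepf}.

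\begin{prop}\label{cone}
Every extension $E$ of $A$ satisfies $\qE(E)\cong(K^0(C_{\xi_E}),\kappa_E,\lambda_E,K^1(C_{\xi_E}))$.
\end{prop}

\begin{thm}\label{main}
Assume that $A$ satisfies the UCT and has finitely generated K-groups. Let $E$ be an extension of $A$ and let $\epsilon\in\{\pm1\}$.
\begin{enumerate}[(1)]
\item There are a unital UCT Kirchberg algebra $B$ and an extension $F$ of $B$ which is strongly K-theoretic dual to $E$ with respect to $\epsilon$.
\item An extension $F$ of a unital separable nuclear UCT algebra $B$ is strongly K-theoretic dual to $E$ with respect to $\epsilon$ if and only if there are duality classes $\mu_1\in K_0(C_{\xi_F}\otimes E)$ and $\nu_2\in K^0(C_{\xi_E}\otimes F)$ with
\begin{equation}\label{two}
D_{\mu_1,\nu_\epsilon}(e(\xi_F))=\xi_E,\qquad D_{\mu_\epsilon,\nu_2}(\xi_F)=e(\xi_E).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Thm.~\ref{main}(1)]
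Let $\tau\colon A\to\cQ$ define $E$, and first let $\epsilon=-1$. By the UCT, $K^*(A)$ is finitely generated. So (c) gives a unital UCT Kirchberg algebra $B$ with
\[(K_0(B),[1_B],K_1(B))\cong(K^1(A),[\tau],K^0(A)).\]
By Lem.~\ref{real} for $X=SA$ and $Y=B$, this isomorphism is the slant product with a duality class in $K^0(B\otimes SA)=K^1(A\otimes B)$. By \eqref{weak} for $A\otimes B$, this class is represented by an extension $\theta$. The class of $\theta(-\otimes1)$ is the slant product of $[1_B]$ with $[\theta]$, which is $[\tau]$. By \eqref{weak} for $A$, we may conjugate $\theta$ by a unitary of $\cQ$ so that $\theta(-\otimes1)=\tau$. Now Prop.~\ref{key} shows that $\theta(1\otimes-)$ is the required extension.

For $\epsilon=+1$, choose $E^-$ with $[E^-]_s=-[E]_s$, and let $F$ be dual to $E^-$ with respect to $-1$. An isomorphism $\qE(E^-)\cong\qK_{-1}(F)$ is also an isomorphism $\qE(E)\cong\qK_{+1}(F)$. Lem.~\ref{inverse} gives $\qE(F)\cong\qK_{-1}(E^-)\cong\qK_{+1}(E)$.
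\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(2)]
The algebras $E,F,C_{\xi_E},C_{\xi_F}$ are nuclear and UCT. Either condition implies $K_*(F)\cong K^*(C_{\xi_E})$, the first by Prop.~\ref{cone} and the second through $\nu_2$. So we may assume that all their K-groups are finitely generated.

Duality classes $\mu_1,\nu_2$ induce isomorphisms
\[\alpha\colon K^*(C_{\xi_F})\to K_*(E),\qquad\beta\colon K_*(F)\to K^*(C_{\xi_E}),\]
and by Lem.~\ref{real} every pair of graded isomorphisms $\alpha,\beta$ arises in this way. Let $x$ and $y$ be the left-hand sides in \eqref{two}. Inserting $\nu_\epsilon$ and $\mu_\epsilon$ into \eqref{dual} gives
\[x_*[1]=\epsilon\alpha(\kappa_F),\quad x_*[e]=\alpha(\lambda_F),\qquad y^*\kappa=\beta[1_F],\quad y^*\lambda=\epsilon\beta[e].\]
Hence \eqref{two} holds if and only if $\alpha$ sends $(\kappa_F,\lambda_F)$ to $(\epsilon[1_E],[e])$ and $\epsilon\beta^{-1}$ sends $(\kappa_E,\lambda_E)$ to $(\epsilon[1_F],[e])$. By Prop.~\ref{cone}, the existence of such $\alpha$ and $\beta$ is exactly \eqref{quad}.
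\end{proof}

\begin{ex}\label{ck}
Let $M$ be an aperiodic $\{0,1\}$-matrix of size at least two. The left and right creation operators on its Fock space generate the Toeplitz algebras $\mathcal T_M$ and $\mathcal T_{M^t}$, which commute modulo $\bK$. The resulting extension of $\mathcal O_M\otimes\mathcal O_{M^t}$ is the duality class of \cite{KP}. For these matrices, Prop.~\ref{key} therefore gives Matsumoto's theorem \cite[Thm.~1.1]{M}, including his sign $\epsilon=-1$.
\end{ex}

\section{Appendix}

\subsection{Proof of Prop.~\ref{cone}}\label{conepf}
Let $u\colon\C\to A$ be the unital map. The isomorphism $\Ext_s(A)\cong K^0(C_u)$ is due to Skandalis \cite{Sk}, and the images of the marked elements were found in \cite[Sec.~4.2, Prop.~5.5]{PS}. We prove both statements together, using a lengthened cone on which the image of $[E]_s$ can be read off by naturality.

Regard $C_{\xi_E}$ and $C_u$ as algebras of functions on $(0,1]$ whose value at $1$ lies in $T$ and $\C1$, respectively. The surjection $q_E\colon C_{\xi_E}\to C_u$ has the contractible kernel $C_0((0,1],\bK)$, so $q_E^*$ is an isomorphism in K-homology. Since $\lambda$ is the class of the character of $T$, the element $\omega=e(u)\in K^0(C_u)$ satisfies $q_E^*\omega=\lambda_E$. It suffices to find an isomorphism $\Psi\colon\Ext_s(A)\to K^0(C_u)$ with
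\begin{equation}\label{psi}
q_E^*\Psi[E]_s=\kappa_E\ \text{ for all }E,\qquad\Psi(\iota_A(1))=\omega,
\end{equation}
and to show that $K_1(\fD(A))\cong K^1(C_u)$.

\emph{Definition of $\Psi$.} Put
\[U=C_0([1,2),\bK)+\C1\subset C([1,2],T),\qquad X_E=\{x\in C_0((0,2],E)\mid x|_{[1,2]}\in U\}.\]
Restriction and evaluation give a commutative diagram whose rows are short exact:
\[
\begin{tikzcd}
C_0((1,2),\bK)\ar[r]&U\ar[r,"\mathrm{ev}_1"]&T\\
C_0((1,2),\bK)\ar[r]\ar[u,equal]\ar[d,hook]&X_E\ar[r]\ar[u]\ar[d,equal]&C_{\xi_E}\ar[u,"e(\xi_E)"']\ar[d,"q_E"]\\
C_0((0,2),\bK)\ar[r]&X_E\ar[r]&C_u.
\end{tikzcd}
\]
By nuclearity each row has a class in $KK^1$. For open intervals $J\subset(0,2)$, Bott periodicity identifies $KK^1(-,C_0(J,\bK))$ with $K^0(-)$, compatibly with inclusions of intervals. The top row splits over $\C1$ and is the cone extension over $\bK$, so its class is $\pm\kappa$. We choose the sign of the identification so that it is $\kappa$.

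Let $\Psi[E]_s$ be the class of the bottom row. If $x_k\in X_{E_k}$ ($k=1,2$) lift the same element of $C_u$, then $x_1\oplus x_2$ is a lift for the sum of $E_1$ and $E_2$. So the Busby invariant of the bottom row respects direct sums. It also respects conjugation by unitaries of $\mathcal B(H)$, and hence $\Psi$ is a well-defined homomorphism. Naturality of extension classes in the diagram gives the first equation of \eqref{psi}.

\emph{The image of $\iota_A(1)$.} Let $E'$ be the extension $\Ad\pi(V)\circ\tau_A$, where $\tau_A=\pi\circ\rho$. Its class is $-\iota_A(1)$. The two representations $\id_{E'}$ and $\Ad V\circ\rho\circ\pi_{E'}$ of $E'$ agree modulo $\bK$, so they define a class $z\in K^0(E')$. They send $e$ to the pair $(e,0)$ and $1$ to the pair $(1,1-e)$, whence $\xi_{E'}^*z=\kappa+\lambda$. As $\xi_{E'}\circ e(\xi_{E'})$ is null-homotopic,
\[0=\kappa_{E'}+\lambda_{E'}=q_{E'}^*\bigl(-\Psi(\iota_A(1))+\omega\bigr).\]
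This is the second equation of \eqref{psi}.

\emph{Bijectivity.} Compare \eqref{extseq} with the Puppe sequence of $u$ \cite[Thm.~19.4.3]{B}:
\[
\begin{tikzcd}
K_1(\fP(A))\ar[r,"\Ind"]\ar[d,"\cong"]&\Z\ar[r,"\iota_A"]\ar[d,equal]&\Ext_s(A)\ar[r]\ar[d,"\Psi"]&\Ext_w(A)\ar[r]\ar[d,"\cong"]&0\\
K^0(A)\ar[r,"u^*"]&K^0(\C)\ar[r,"e(u)^*"]&K^0(C_u)\ar[r,"i(u)^*"]&K^0(SA)\ar[r]&0.
\end{tikzcd}
\]
The left arrow is that of Thm.~\ref{paschke}(1). Followed by $u^*$, it sends a unitary $w$ to the class of $s\mapsto s(w)$ in $K^1(S)\cong\Z$, which is given by the index of $w$. So the left square commutes up to a fixed sign. The middle square commutes by \eqref{psi}. The right arrow is \eqref{weak} followed by the suspension isomorphism. Its square commutes because extension by zero maps $S\bK\to SE\to SA$ into the row defining $\Psi[E]_s$. By the Five-Lemma, $\Psi$ is bijective. Finally, $K^1(\C)=0$ gives
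\[K_1(\fD(A))\cong\ker\Ind\cong\ker u^*\cong K^1(C_u).\]
This completes the proof. \qed

\subsection{Duality for mapping cone triangles}\label{tri}
This subsection is not used above. We keep the strategy of \cite{PS}, which comes from \cite[Lem.~14.31]{Sw}, but obtain the duality class from the boundary map for a sum of two ideals. Exact triangles are those of \cite{MN}. For $g\colon X\to Y$, let $d(g)\in KK(Y,SC_g)$ be the Bott equivalence $Y\to S\otimes SY$ followed by $Si(g)$.

\begin{thm}[{\cite[Thm.~1.1]{PS}}]\leavevmode
\begin{enumerate}[(1)]
\item Let $A,B$ be separable $C^*$-algebras with duals $A',B'$, and let $f\colon B\to A$ and $g\colon A'\to B'$ be $*$-homomorphisms with $D_{\mu_B,\nu_A}(f)=g$. Then there is a duality class $\mu\in K_0(C_f\otimes SC_g)$ with $D_{\mu,\nu_B}(e(f))=d(g)$.
\item For an exact triangle $SA\to C\to B\to A$ of dualizable algebras, duals and duality classes of the four terms can be chosen so that the dual sequence is an exact triangle.
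\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{zigzag}, the class \eqref{dual} is the unique $x'$ with $(x\otimes1)_*\mu_X=(1\otimes x')_*\mu_Y$. Our hypothesis thus reads
\begin{equation}\label{r1}
(f\otimes1)_*\mu_B=(1\otimes g)_*\mu_A.
\end{equation}
We treat suspensions as degree shifts. The ideals $I=SA\otimes C_g$ and $J=C_f\otimes SB'$ of $C_f\otimes C_g$ intersect in $SA\otimes SB'$, so there is an exact sequence
\[0\to SA\otimes SB'\to I+J\to(SA\otimes A')\oplus(B\otimes SB')\to0.\]
Since $I$ and $J$ are the mapping cones of $\id_{SA}\otimes g$ and $f\otimes\id_{SB'}$, the boundary map is $\pm(1\otimes g)_*$ on the first summand and $\pm(f\otimes1)_*$ on the second. By \eqref{r1}, one of the elements $(\pm\mu_A,\mu_B)$ lifts to $K_1(I+J)$. Let $\mu$ be the image of a lift in $K_1(C_f\otimes C_g)=K_0(C_f\otimes SC_g)$. As $e(f)\otimes1$ kills $I$ and $1\otimes e(g)$ kills $J$,
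\begin{equation}\label{r2}
(e(f)\otimes1)_*\mu=\pm(1\otimes i(g))_*\mu_B,\qquad(1\otimes e(g))_*\mu=\pm(i(f)\otimes1)_*\mu_A.
\end{equation}

For separable $P,Q$, the slant products with $\mu_A,\mu_B,\mu$ map the Puppe sequence of $f$ for $KK^*(P\otimes-,Q)$ to that of $g$ for $KK^*(P,Q\otimes-)$. The three kinds of squares commute up to sign by \eqref{r1} and \eqref{r2}. The products with $\mu_A$ and $\mu_B$ are bijective by \eqref{zigzag}, so the Five-Lemma shows that $\mu$ induces a bijection
\[KK(P\otimes C_f,Q)\to KK(P,Q\otimes SC_g).\]
For $(P,Q)=(SC_g,\C)$, let $\nu$ be the preimage of the identity. Then the second equation of \eqref{zigzag} holds. It implies that for $(P,Q)=(\C,C_f)$ both sides of the first equation are sent to $\mu$, so they agree. Thus $(\mu,\nu)$ are duality classes. By \eqref{r2} the dual of $e(f)$ is $\pm d(g)$, and (1) follows after negating $(\mu,\nu)$ if necessary.

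For (2), we may assume that the triangle is the mapping cone triangle of $f$. Every morphism in KK is isomorphic to the class of a $*$-homomorphism \cite[Sec.~2, Appendix]{MN}, so we can choose $A',B',g$ as in (1). Make $SA$ dual to $SA'$ using $\mu_A$ and Bott periodicity. By \eqref{r2}, the dual sequence is
\[A'\xrightarrow{\,g\,}B'\xrightarrow{d(g)}SC_g\xrightarrow{\pm Se(g)}SA'.\]
Up to Bott periodicity and the signs of the arrows, this is a rotation of the mapping cone triangle of $g$. Negating the duality classes of a term negates the adjacent arrows. Doing so as needed for $B$, $C_f$ and $SA$, in this order, corrects all three signs.
\end{proof}

In (2) the duals may be replaced by KK-equivalent algebras. So if the terms are nuclear and UCT with finitely generated K-groups, (a) allows us to take duals of the same kind.

\end{document}
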